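\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{Kproposition}[equation]{K3-Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\mult}{\operatorname{mult}}

\title{Halphen Pencils and Symplectic Automorphisms of K3 Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Cheltsov--Park classification of Halphen pencils on general members of the $95$ families of weighted Fano threefold hypersurfaces. The proof also corrects the statement. Their list is exhaustive for $94$ families, but misses an infinite orbit of pencils in family $76$, and three of its pencils are not Halphen.
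\end{abstract}

\maketitle

\section{Introduction.}

We work over $\C$. By a theorem of Bertini and Dolgachev (\cite{Do}), a Cremona transformation carries any pencil of plane curves of genus one to a pencil of degree $3m$ that contains a cubic taken $m$ times. The number $m$ is the order of a torsion class on the cubic. The same pattern governs weighted Fano threefold hypersurfaces, with a K3 surface in place of the cubic.

\begin{definition}
A pencil on a threefold is \emph{Halphen} if its general member is irreducible and has a resolution of Kodaira dimension zero.
\end{definition}

Let $X=\{F=0\}\subset\PP(1,a_1,a_2,a_3,a_4)$ be a general quasismooth terminal hypersurface of degree $d=\sum a_i$, where $a_1\le a_2\le a_3\le a_4$. The coordinates $x_0,\dots,x_4$ are also written $x,y,z,t,w$, and $\gimel$ is the number of the family in the list of \cite{IF}.

Corti, Pukhlikov and Reid proved that $X$ is birationally rigid (\cite{CPR}). Fibrations birational to $X$ were constructed in \cite{CP06}, and the elliptic ones were classified in \cite{Ch}. Ryder found all K3 fibrations for several families (\cite{Ry1}) and restricted the curves that can be centers of canonical singularities (\cite{Ry2}). Building on these results, Cheltsov and Park classified Halphen pencils by following towers of Kawamata blow ups, family by family (\cite{CP}; we refer to the arXiv version). The pencils that occur are the following.

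\begin{example}\label{ex1}
If $a_1=1$, take any pencil contained in $|-K_X|$.
\end{example}

\begin{example}\label{ex2}
If $1<a_1<a_2$, take $|-a_1K_X|=\langle x^{a_1},y\rangle$.
\end{example}

\begin{example}\label{ex3}
If $1<a_1=a_2$, then $\gimel=18$, $22$ or $28$, and the line $x=t=w=0$ meets $X$ in $d/a_1$ points $O_i$. For each $i$, take the members of $|-a_1K_X|$ through $O_i$.
\end{example}

\begin{example}\label{ex4}
Consider the monomial $x_j^m\zeta$ of degree $d$ given by
\[
\begin{array}{l|l||l|l||l|l}
w^2z&\gimel=18,45,48,58,69,74,79& t^4z&\gimel=22,86& y^6z&\gimel=93\\
t^3z&\gimel=28,66,76,80,91& y^4z&\gimel=84& y^{12}z&\gimel=95
\end{array}
\]
and by $w^2t$ for $\gimel=60$. Write $F=x_j^mg+F'$, where $F'$ has degree less than $m$ in $x_j$. Take the pencil $\langle x^n,g\rangle$, where $n=\deg\zeta$.
\end{example}

\begin{example}\label{ex5}
If $\gimel=76$, then $X$ has degree $30$ in $\PP(1,5,6,8,11)$, and $F=w^2f_8+wf_{19}+f_{30}$. Take $\mathcal{Q}=\langle x^8,f_8\rangle$.
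\end{example}

\begin{theorem}\label{main}
The Halphen pencils on $X$ are exactly the pencils of Examples~\ref{ex1}--\ref{ex4} and, if $\gimel=76$, the images of $\mathcal{Q}$ under $\mathrm{Bir}(X)$. There are infinitely many such images. A general member of every Halphen pencil is birational to a K3 surface.
\end{theorem}

The main theorem of \cite{CP} asserts that every Halphen pencil belongs to a certain list. That list consists of Examples~\ref{ex1}--\ref{ex4} and one more pencil for each of $\gimel=55,57,81$. Thus Theorem~\ref{main} proves the assertion for all $\gimel\ne76$, and shows that these three pencils are not Halphen. For $\gimel=76$ the assertion is false as stated, and Theorem~\ref{main} is its corrected form; see also Remark~\ref{errors}.

\begin{corollary}
The number of Halphen pencils on $X$ is finite if and only if $a_2\neq1$ and $\gimel\ne76$.
\end{corollary}

The proof has two steps. In Section~\ref{general} we show that, after untwisting, a Halphen pencil either lies in $|-K_X|$ or has the form $\langle x^n,g\rangle$. In the latter case its members degenerate to a cyclic cover of the K3 surface $x=0$. In Section~\ref{cover}, Nikulin's theorem on symplectic automorphisms then bounds $n$ so sharply that $g$ must be a coordinate. We need no towers of blow ups and no antiflips, and we quote no result of \cite{Ch}, \cite{CP} or \cite{Ry2}.

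Several ideas are borrowed. Lemma~\ref{curves} is a version of Pukhlikov's method of cones (\cite{Pu}). Lemma~\ref{monomial} uses the classical construction of a hypersurface of maximal contact. Isolating divisors and test classes come from \cite{CPR}. The case $\gimel=2$ of Lemma~\ref{points} begins as in \cite{CP}, and the surface $\zeta=0$ of Lemma~\ref{small} is used there for $\gimel=4,12,16$. Generality cannot be dropped, already for quartics (\cite{CK}).

\section{Preliminaries.}

Put $A=-K_X$ and $R=\C[x,y,z,t,w]/(F)$. The class $A$ generates $\mathrm{Cl}(X)$, and we call elements of $R_m=H^0(X,mA)$ forms of degree $m$. The degree of a curve $\Gamma$ is $A\cdot\Gamma$. A \emph{valuation} $v$ is the order along a divisor exceptional over $X$, and $a(v)$ is its discrepancy. For $h\in R_m$, let $v(h)$ be the coefficient of this divisor in the pull-back of $\{h=0\}$. Since $h$ is a section of $-mK_X$,
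\begin{equation}\label{cong}
v(h)\equiv m\,a(v) \pmod{\mathbb Z}.
\end{equation}
For a space of forms $\Lambda$, let $v(\Lambda)$ be the minimum of $v$ on $\Lambda$.

A pencil $\M\subset R_n$ without fixed part is \emph{canonical} if $v(\M)\le n\,a(v)$ for all $v$. The valuations giving equality are \emph{crepant}. A curve is the center of a crepant valuation exactly when $\M$ has multiplicity $n$ along it. At a singular point $P$ of type $\frac1r(1,a,r-a)$, let $v_P$ be the monomial valuation with weights $\frac1r(1,a,r-a)$. It has discrepancy $1/r$ and is extracted by the Kawamata blow up $U_P\to X$.

\begin{theorem}[\cite{CPR}]\label{CPR}
Certain singular points $P$ carry birational involutions $\tau_P$ of $X$ with the following properties.
\begin{enumerate}
\item On $U_P$, the map $\tau_P$ is an isomorphism in codimension one and moves the exceptional divisor.
\item If a pencil without fixed part is not canonical, then some $\tau_P$ lowers its degree.
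\item If $a_1>1$, these points have index at least $a_3$. For $\gimel=60$ the only one is the vertex $P_w$. For $\gimel=76$ they are $P_t$ and $P_w$.
\end{enumerate}
\end{theorem}

Given a canonical pencil, call $h\in R_m$ \emph{regular} if $v(h)\ge m\,a(v)$ for all crepant $v$. We use the Noether--Fano inequality in the following form.

\begin{lemma}\label{NF}
Let $\M\subset R_n$ be a canonical pencil whose general member $T$ is irreducible. Then $\kappa(T)\ge0$. If $\M$ is Halphen, the following hold.
\begin{enumerate}
\item If two independent linear forms are regular, then $n=1$.
\item If $x$ is regular, then $x^n\in\M$, and a regular form of degree $m\le n$ lies in $\C x^m$ or in $\M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Resolve $X$ and the base locus of $\M$. On the proper transform of $T$ we have $K_T\sim_{\mathbb Q}\sum b_iE_i|_T$, where $b_i\geq 0$ and $b_i=0$ exactly when $E_i$ is crepant. Let $h\in R_m$ be regular and $g\in\M$ general. The poles of $h^n/g^m$ on $T$ lie on the $E_i$ with $b_i>0$, so this function is constant if $\kappa(T)=0$. Hence the ratio of two regular forms of equal degree is constant on $T$. Both claims follow, because $T$ is irreducible of degree $n$.
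\end{proof}

From now on $x$ is a general linear form and $S=\{x=0\}\subset X$. The surface $S$ is a quasismooth K3 surface with a point of type $\mathbb{A}_{r-1}$ at each point of index $r$ of $X$. By inversion of adjunction, $v(x)\le a(v)$ for all $v$.

\begin{lemma}\label{NL}
Every curve of degree at most $8$ on $S$ is cut out by a form. In particular, each variable other than $x$ cuts out an irreducible reduced curve on $S$.
\end{lemma}

\begin{proof}
The condition is constructible, so it suffices to show that $A$ generates $\mathrm{Cl}(S)$ for very general $S$. Let $J$ be the Jacobian ring of $S$. Then $H^{2,0}=J_0$ and $H^{1,1}_{\mathrm{prim}}=J_d$, and the derivative of the period map is the isomorphism $J_d\to\mathrm{Hom}(J_0,J_d)$ (\cite{St}, \cite{Cox}). So a very general $S$ has Picard number one. The group $\mathrm{Cl}(S)/\mathbb ZA$ has no torsion, because the punctured cone over $S$ is simply connected (\cite{Mi}). Finally, a variable is irreducible in $R/(x)$, and $a_iA^3\le6$.
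\end{proof}

The next statement is Corti's inequality (\cite{Co}), with the case of equality from \cite[Theorem~1.4]{dFEM}. It applies because $(D,\frac1n\M|_D)$ is not klt at $O$, by inversion of adjunction.

\begin{theorem}\label{Corti}
Let a smooth point $O$ be the center of a crepant valuation. Then $\mult_O\M>n$. Let $D$ be a surface smooth at $O$, and suppose that $\M|_D=\theta n\ell+\mathcal N$, where $\ell$ is a smooth curve, $0\le\theta\le1$, and $\mathcal N$ has no fixed part. Then $(\mathcal N^2)_O\ge4(1-\theta)n^2$. If $\theta=0$ and equality holds, then $\mult_O\mathcal N=2n$.
\end{theorem}

\section{General results.}\label{general}

In this section and the next, $\M\subset R_n$ is a canonical Halphen pencil with $n>1$, and $T,T'$ are general members.

\begin{proposition}\label{multiple}
We have $a_1>1$ and $x^n\in\M$. Every crepant valuation is centered at a singular point of $X$.
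\end{proposition}

We treat curves, smooth points and singular points in turn, after one observation.

\begin{lemma}\label{net}
Suppose that $\M\subset\C[\Lambda]$, where $\Lambda\subset R_1$ has dimension $3$. No valuation satisfies both $v(\M)\ge n(v(\Lambda)+1)$ and $v(\xi)\le v(\Lambda)+1$ for all nonzero $\xi\in\Lambda$.
\end{lemma}

\begin{proof}
View $\M$ as a pencil of plane curves. Such a $v$ has value at least $n$ on their local equations, so its center on the plane is a base point $o$. Every line through $o$ has value exactly $1$. Hence the value of a curve is its multiplicity at $o$. So the members of $\M$ are unions of $n$ lines, which is impossible.
\end{proof}

\begin{lemma}\label{curves}
Let a curve $\Gamma$ be the center of a crepant valuation, and let $\Lambda$ be the space of linear forms vanishing on $\Gamma$. Then $\gimel\le2$, $\dim\Lambda=3$, and $\M\subset\C[\Lambda]$. The blow up of the line $\Gamma$ gives the only crepant valuation centered on a curve.
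\end{lemma}

\begin{proof}
Suppose that $\Lambda=R_1$. Then $n\Gamma\le T|_S$. By Lemma~\ref{NL}, the curve $\Gamma$ is cut out on $S$ by a linear form and $T|_S=n\Gamma$. So $a_1=1$, and the general surface $S\in|A|$ lies in a member of $\M$. This gives $n=1$.

Thus some linear form $\xi$ does not vanish on $\Gamma$. Let $\hat\Gamma\subset\hat X\subset\C^5$ be the affine cones. Let $V\subset\C^5$ be the span of the axes of weight at least $2$. For $c\in\C^5$ and $c'\in V$, put
\[
\psi(p)=p+c+\xi(p)c'.
\]
We claim that every $g\in\M$ is bounded on $\hat X\cap\psi(\hat\Gamma)$. Take $q=\psi(p)$ in this set, with $\lambda=\max|q_i|^{1/\deg x_i}$ large, and rescale $p$ and $q$ by $\lambda^{-1}\in\C^*$. The new points are at distance $O(1/\lambda)$, and lie in a fixed compact subset of the manifold $\hat X\setminus0$. There $g$ vanishes to order $n$ at every point of $\hat\Gamma$. Taylor's formula gives $g(q)=\lambda^nO(\lambda^{-n})$, as claimed. Hence $g$ is constant on each component of $\hat X\cap\psi(\hat\Gamma)$.

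Fix a general $q\in\hat X$, lift $g$ to a polynomial, and write $dF$, $dg$ for the differentials at $q$. For general $p\in\hat\Gamma$, choose a basis $\tau,\tau'$ of $T_p\hat\Gamma$ with $\xi(\tau)=0$ and $\xi(\tau')=1$. The partial derivatives of $F$ are linearly independent on $\hat X$, so $dF(\tau)\ne0$. Put $k=dg(\tau)/dF(\tau)$. Given $c'$, choose $c$ so that $\psi(p)=q$. Then $\psi(\hat\Gamma)$ meets $\hat X$ transversally at $q$, along a curve on which $g$ is constant. So $dg-k\,dF$ kills the tangent plane $\langle\tau,\tau'+c'\rangle$. As $c'$ is arbitrary, it kills $T_p\hat\Gamma+V$.

The number $k$ does not depend on $p$. This is clear if $V\neq0$. If $V=0$, then $k=dg(p)/dF(p)$, and this function of $p\in\hat\Gamma$ has zero differential. The spaces $T_p\hat\Gamma+V$ span $\{\Lambda=0\}$. Therefore $dg-k\,dF\in\Lambda$, and $g$ is algebraic over $\C(\Lambda)$.

It follows that $\dim\Lambda\ge2$, and equality would give $\M=\Lambda$. So $\dim\Lambda=3$ and $\Gamma$ is a line, which forces $\gimel\le2$. The projection from $\Gamma$ contracts no surface. Its general fiber is the curve residual to $\Gamma$ in a (weighted) plane, which is smooth and hence irreducible. Thus $\M\subset\C[\Lambda]$.

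If the last assertion fails, there is a crepant $v$ centered on a curve with $a(v)=v(\Lambda)+1$. It is the blow up of another curve, or a second blow up over $\Gamma$. By quasismoothness every surface in $|A|$ has isolated singularities, so $v\le a(v)$ on nonzero linear forms. This contradicts Lemma~\ref{net}.
\end{proof}

\begin{lemma}\label{points}
A smooth point $O$ is not the center of a crepant valuation.
\end{lemma}

\begin{proof}
Suppose that it is, and first let $O$ be a base point of $|A|$. Then $a_2>1$. Put $l=1$ if $a_1=1$, and $l=a_1a_2$ otherwise. Then $lA^3\le1$, and $|lA|$ cuts out a curve on $S$ through $O$. By Lemma~\ref{NL}, a component $H\ni O$ of this curve has class $mA$ with $m\le l$.

Let $\mu=\mult_OH$. Adjunction on the minimal resolution of $S$ gives $\mu(\mu-1)\le m^2A^3+2\le m+2$, so $\mu\le m$ if $m\ge2$. If $m=1$, then $H$ is the base curve of $|A|$. It is irreducible and is not a coordinate line, so $\mu=1$ by Bertini's theorem. Write $T|_S=kH+C$ with $H\not\subset C$. We get the contradiction
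\[
n-km\ge(n-km)mA^3=C\cdot H\ge\mult_OC>n-km.
\]

So we may assume that $x(O)\ne0$. The four forms $x_i-c_ix^{a_i}$ cut out $O$. Hence each component $Z$ of $T\cdot T'$ has $\mult_OZ\le a_4\deg Z$. Here $a_4$ can be replaced by $a_3$, unless $Z$ is the line $\ell$ given by the first three forms. On the other hand, $\mult_O(T\cdot T')\ge4n^2$. We have $a_4A^3<4$ unless $\gimel=1,2,3,6$. For $\gimel=2,3,6$ we have $a_3A^3<4$, and $\ell\not\subset X$ if $\gimel=3,6$. Two cases remain.

\emph{Case $\gimel=2$, $O\in\ell\subset X$.} A general $D\in|A|$ through $\ell$ is a K3 surface with one node, and $\ell^2=-3/2$ on it. Write $\M|_D=\theta n\ell+\mathcal N$, where $\theta n=\mult_\ell\M$. Then $\mathcal N^2=\frac12(1-\theta)(5+3\theta)n^2$, so $\theta=1$ by Theorem~\ref{Corti}. By Lemma~\ref{curves}, $\M\subset\C[\Lambda]$, where $\Lambda$ defines $\ell$. Up to a scalar, exactly one $\xi\in\Lambda$ is singular at $O$. A member of $\M$ not divisible by $\xi$ has multiplicity $n$ at $O$, contrary to Theorem~\ref{Corti}.

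\emph{Case $\gimel=1$.} Equality holds in Theorem~\ref{Corti} for a general hyperplane section through $O$. So $\mult_O\M=2n$, and all base curves are lines through $O$. In new coordinates, $O=P_w$ and $F=w^3x+w^2q_2+wq_3+q_4$. The cycle $x=q_2=0$ on $X$ has degree $8$ and multiplicity at least $6$ at $O$. Let it contain $k$ lines through $O$, counted with multiplicity. Its other components are not base curves, so $2(6-k)\le8-k$. Thus $k\ge4$.

This imposes at least four conditions on the ternary forms $q_i|_{x=0}$. Indeed, each common zero of $q_3,q_4$ at a smooth point of the conic $q_2=0$, counted with multiplicity, is one condition. A line pair whose vertex is a common zero is three conditions, and generically has $k=2$. A double line is three conditions, and generically has $k=0$. Since $\dim X=3$, a general quartic has no such point $O$.
\end{proof}

Now let $P$ be a singular point of index $r$. It is a coordinate vertex or lies on a coordinate line. Name the variables $x,u,u',x_j,x_l$ so that $x,u,u'$ vanish at $P$, while $x_j$ and $\partial F/\partial x_l$ do not. Put $x_j=1$. Then $x,u,u'$ are orbifold coordinates at $P$, and forms become semi-invariant power series in them. The weights satisfy
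\[
r\mid a_j,\qquad r\mid s:=a_u+a_{u'},\qquad d=a_j+a_l+s.
\]
So the characters of $x,u,u'$ are $1,a,b$ with $a+b=r$. We choose $a_l$ as large as possible, and $a_u\le a_{u'}$.

In the next four lemmas, $v$ is a crepant valuation with center $P$ and $e=a(v)\ge1$.

\begin{lemma}\label{monomial}
One coordinate of character $1$ can be replaced by a coordinate $\eta$ of character $1$ so that $v$ is monomial, with weight $e$ on $\eta$. The other two weights are the fractional parts $\alpha=\{ae\}$ and $\beta=\{be\}$, and $\alpha+\beta=1$. In particular, $e\ge1+1/r$.
\end{lemma}

\begin{proof}
Let $\xi_1,\xi_2,\xi_3$ be semi-invariant coordinates. The form $\bigwedge d\log\xi_i$ has order $e-\sum v(\xi_i)\ge-1$ along $v$, with equality only if $v$ is monomial. For a semi-invariant $h$, the form $d\log h\wedge d\log\xi_2\wedge d\log\xi_3$ also has order at least $-1$. Dividing one by the other, we get
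\[
v(\partial h/\partial\xi_1)\ge v(h)-\big(e+1-v(\xi_2\xi_3)\big).
\]
So a derivative lowers $v$ by less than $e+1\le2e$. If $\xi_1$ has character $1$, then $\xi_2\xi_3$ is invariant, and the loss is at most $e$.

Since $v_P(\M)\le n/r$, a general $g\in\M$ contains a monomial $x^iu^ku'^{k'}$ with $i+ak+bk'\le n$. The corresponding derivative of $g$ is a unit, while $v(g)=ne$. So $i+k+k'=n$, and only variables of character $1$ occur in the monomial. Omitting one differentiation gives a coordinate $\eta$ of character $1$ with $v(\eta)\ge e$. The product of the other two coordinates is invariant, so it has value at least $1$. The three values add up to at most $e+1$. Thus equality holds, and \eqref{cong} gives $\alpha$ and $\beta$.
\end{proof}

Let $\pi\colon Y\to X$ be the weighted blow up extracting $v$. Its exceptional divisor $E$ has $E^3=1/(re\alpha\beta)$. Let $h\neq x$ be a variable of degree $m$ vanishing at $P$. Let $\Phi\subset Y$ be the proper transform of the irreducible curve $x=h=0$. We claim that
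\begin{equation}\label{test}
0<c\le\min\{v(x),v(h)/m\}\ \Longrightarrow\ ce\le r\alpha\beta A^3\ \text{ or }\ me\le r\alpha\beta\,E\cdot\Phi.
\end{equation}
Indeed, $\pi^*A-cE$ is nonnegative on every curve except possibly $\Phi$. So $\pi^*A-c'E$ is nef for $c'=\min\{c,\,mA^3/(E\cdot\Phi)\}$. Its product with the effective cycle $T_Y\cdot T'_Y\equiv n^2(\pi^*A-eE)^2$ gives $c'e\le r\alpha\beta A^3$.

\begin{lemma}\label{bound}
We have $e\le r\beta a_uA^3$. Either $a_l=1$, or $a_l=2$, $a_j=s=r$ and $e=1+1/r$.
\end{lemma}

\begin{proof}
By \eqref{cong}, $v(u)\ge\alpha$, $v(u')\ge\beta$ and $v(x)\ge\{e\}\ge\alpha/a_u$. Apply \eqref{test} with $h=u$ and $c=\alpha/a_u$. Near $P$ the curve $x=u=0$ is the $u'$-axis, so $E\cdot\Phi\le1/(r\beta)$. This rules out the second alternative, and the first is $e\le r\beta a_uA^3$. Symmetrically, $e\le r\alpha a_{u'}A^3$. Thus $e(1/a_u+1/a_{u'})\le rA^3$, that is,
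\[
1+\frac1r\le e\le\frac{rd}{a_ja_ls}=\frac{r}{a_ls}+\frac{r}{a_ja_l}+\frac{r}{a_js}\le\frac2{a_l}+\frac1r.\qedhere
\]
\end{proof}

\begin{lemma}\label{large}
If $a_u\ge2$, then $v(R_1)\ge e$.
\end{lemma}

\begin{proof}
We have $a,b\ne1$. For $a_l=2$ this holds because $(a,b)=(a_u,a_{u'})$. For $a_l=1$, the general polynomial $F$ would otherwise contain $x_j^ku$ or $x_j^ku'$, contrary to the choice of $x_l$.

Let $p,p'\ge2$ be least with $pa\equiv p'b\equiv1\pmod r$. Every series of character $1$ lies in the ideal $(\eta,u^p,u'^{p'})$. So $v(R_1)\ge c:=\min\{e,p\alpha,p'\beta\}$. If $a_l=2$, then $p\alpha=pa/r\ge e$ and likewise $p'\beta\ge e$, so $c=e$.

Let $a_l=1$ and suppose that $c<e$. The curve $x=x_l=0$ contains no coordinate line. So $F$ contains monomials in $x_j,u$ alone and in $x_j,u'$ alone. Being general, it contains those with exponents $p$ and $p'$. Apply \eqref{test} with $h=x_l$. Intersecting with $u=0$ and $u'=0$ gives $rE\cdot\Phi\le\min\{p'/\alpha,p/\beta\}$. So the second alternative implies $c=e$. The first implies $rA^3>2$, because $c>2\alpha\beta$. But $2\le a_u<a_{u'}$, so
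\[
rA^3=\frac{d}{a_ua_{u'}}\le\frac{1+2a_u+2a_{u'}}{a_ua_{u'}}\le\frac{11}{6}.\qedhere
\]
\end{proof}

\begin{lemma}\label{small}
The case $a_u=1$ does not occur.
\end{lemma}

\begin{proof}
By Lemma~\ref{bound}, either $a_l=2$ and $\gimel=4,7,12,16$, or $a_l=1$ and $\gimel=2,5,8,10$. Here $e\equiv\alpha\pmod{\mathbb Z}$. Replace $v$ by the monomial valuation with weights $(1+\alpha,\alpha,\beta)$, and $e$ by $1+\alpha$. We still have $v(\M)\ge ne$, and we use nothing more about $v$. Change coordinates so that $P$ is a vertex and $\zeta=x_l$ is the coefficient of the highest power of $x_j$ in $F$.

\emph{Suppose that $\gimel=10$, or that $\gimel=8$ and $\alpha\ge1/2$.} Then $(r-1)\beta\le e$, and the series $\zeta$ contains $u'^{r-1}$. Consider a general fiber of the map $X\dashrightarrow\PP^2$ given by $R_1$. It is irreducible by Lemma~\ref{NL}, and it meets $S$ only at $P$. There $u'$ is a parameter on it, $x$ has order $r-1$, and every series of character $1$ has order at least $r-1$. So each $g\in\M$ has order at least $n(r-1)$, and $g/x^n$ is constant on the fiber. Thus $\M\subset\C[R_1]$. But $v(R_1)=\alpha$, and $v\le1+\alpha$ on nonzero linear forms. This contradicts Lemma~\ref{net}.

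\emph{In the remaining cases $\alpha=1/r$.} For $\gimel=5$ this follows from the first inequality of Lemma~\ref{bound}. The linear part of $\eta$ is a linear form $\xi$, and its other terms have value at least $e$. So we may take $\eta=\xi$. The weights of $x,u,u'$ are $1,1,r-1$, and
\[
F=w^2\zeta+wp+q
\]
with $w=x_j$. The restrictions $p_0,q_0$ of $p,q$ to $\zeta=0$ are general forms in $x,u,u'$ of degrees $r+a_l$ and $2r+a_l$. In particular, $v(\zeta)=1+a_l/r\le a_le$.

For every $\xi$ there is a point $O\in\C^3$ with $\xi=p_0=0\ne q_0$. If $\gimel=7,8,16$, take $x=u=0$. Otherwise $p_0=0$ is a smooth curve of positive genus in $\PP(1,1,r-1)$. The curves $\xi=0$ meeting it in exactly $k$ points form a family of dimension less than $k$. These points impose $k$ conditions on $q_0$, so the claim holds for general $q_0$.

Let $g\in R_m$ satisfy $v(g)\ge me$. Expand it at $P$ as $\sum_k g_kw^{-k}$, where $g_k(x,u,u')$ has degree $m+kr$. The inequality says that $\xi^{m-k}$ divides $g_k$ for $k\le m$. So only $k\ge0$ occur, and $g_0=c\xi^m$. On the surface $\zeta=0$ we have $w=-q_0/p_0$, so $g$ restricts to a rational function $G(x,u,u')$ that is regular where $p_0\ne0$. Near a point with $p_0=0\ne q_0$ we have
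\[
G=\sum_{k\ge0}g_k\cdot(-p_0/q_0)^k.
\]
Hence $G$ is a polynomial, and $G-c\xi^m$ is divisible by $p_0$ and has multiplicity at least $m$ at $O$. The multiplicity of a nonzero polynomial is at most its weighted degree, and for the general form $p_0$ it is smaller at $O$. Therefore $G=c\xi^m$.

So $g=c\xi^m+\zeta g'$ with $v(g')\ge(m-a_l)e$. By induction, $g\in\C[\xi,\zeta]$. As $T$ is irreducible, $\M=\langle\xi^{a_l},\zeta\rangle$. Then $n=a_l=2$ and $v(\zeta)<2e$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{multiple}]
A crepant $v$ centered at a singular point has $v(R_1)\ge a(v)$. This follows from \eqref{cong} if $a(v)<1$, and from Lemmas~\ref{large} and~\ref{small} otherwise. Smooth points are not centers. If a curve is a center, the three-dimensional space $\Lambda$ of Lemma~\ref{curves} therefore consists of regular forms, contrary to Lemma~\ref{NF}. So no curve is a center, all linear forms are regular, and Lemma~\ref{NF} concludes the proof.
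\end{proof}

\section{Fano threefold hypersurfaces with $a_1\neq1$.}\label{cover}

We now have $\M=\langle x^n,g\rangle$. Let $\sigma=\sum(r-1)$, where $r$ runs over the indices of the singular points of $X$. It is the number of exceptional curves of the minimal resolution $\tilde S\to S$.

We use two known results.
\begin{itemize}
\item For a projective morphism with connected fibers from a variety onto a smooth curve, the sum of the $m$-th plurigenera of the components of any fiber is at most the $m$-th plurigenus of a general fiber (\cite{Ta}).
\item A symplectic automorphism of finite order $n>1$ of a K3 surface has $n\le8$. The minimal resolution of the quotient has $\rho_n$ exceptional curves, where
\[
(\rho_2,\dots,\rho_8)=(8,12,14,16,16,18,18)
\]
(\cite{Ni}). If the quotient of an abelian surface by such an automorphism is birational to a K3 surface, then $n\le6$ and there are at least $16$ exceptional curves (\cite{Fu}).
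\end{itemize}

\begin{lemma}\label{Nikulin}
We have $n\le8$ and $\rho_n\le\sigma$. The restriction $g|_S$ is not a proper power of a form.
\end{lemma}

\begin{proof}
Consider the function $x$ on the threefold $\{F=0,\ g=1\}\subset\C^5$. Its general fiber is birational to a general member of $\M$. Its fiber $S_n$ over $0$ is a $\mu_n$-cover of $S\setminus\{g=0\}$, unramified over the smooth locus. Each component of $S_n$ dominates $S$, so all its plurigenera are positive. Compactify the family and apply the first result. It shows that $S_n$ is irreducible and that all its plurigenera equal $1$. Irreducibility gives the last assertion.

The minimal model of $S_n$ is a K3 or an abelian surface. The group $\mu_n$ acts faithfully on it and fixes the $2$-form pulled back from $S$. The minimal resolution of the quotient is $\tilde S$. So $n\le8$, and $\tilde S$ contains at least $\rho_n$ curves with negative definite intersection matrix, over each of which the cover is ramified.

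Each of these curves is exceptional over $S$ or is a component of $g=0$. The latter curve has degree $nA^3\le8$. By Lemma~\ref{NL}, all of them lie in the rational span of $A$ and the $\sigma$ exceptional curves. This span has signature $(1,\sigma)$.
\end{proof}

\begin{corollary}\label{linear}
Either $n=a_1$, or $g$ is congruent modulo $x$ to a multiple of a variable $\zeta$. In the latter case $\zeta=z$, or else $\zeta=t$ and $\gimel=60,76$.
\end{corollary}

\begin{proof}
Compare Lemma~\ref{Nikulin} with the Table. In every row $n<a_1+a_2$ and $n\le a_3$, and $n=a_3$ is possible only for $\gimel=60,76$. Moreover, no weight $a_i>a_1$ allowed for $n$ is a multiple of $a_1$. So if $n>a_1$, then $g|_S$ is a multiple of $z$, of $t$, or of a proper power of $y$. The last case is excluded by the lemma.
\end{proof}

\begin{proposition}\label{list}
The pencil $\M$ is one of the pencils of Examples~\ref{ex2}--\ref{ex5}.
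\end{proposition}

\begin{proof}
Let $v$ be crepant, with center $P$ and $e=a(v)$. Since $x^n\in\M$, we have $v(x)=e$. As in Lemma~\ref{monomial}, $v$ is then monomial in any orbifold coordinates $x,u,u'$, with weights $e,\alpha,\beta$ and $\alpha+\beta=1$. Say that $v$ \emph{detects} a form $h$ of degree $k\le n$ if $v(h)<ke$. In that case $ke\ge1$ by \eqref{cong}, so
\begin{equation}\label{detect}
v(g)\ge ne\ge n/k\ge1 .
\end{equation}
In particular, $g$ vanishes at $P$ and has no linear term in $u,u'$. By Lemma~\ref{NF}, every form of degree $k\le n$ outside $\M$ and $\C x^k$ is detected by some $v$.

If $n=a_1<a_2$, we have Example~\ref{ex2}. If $n=a_1=a_2$, some form of degree $n$ is detected. If $P=O_i$, the condition $g(P)=0$ gives Example~\ref{ex3}. At the one other singular point, the absence of linear terms gives Example~\ref{ex4}.

Now let $n>a_1$, and let $v$ detect a form. Then $\zeta$ vanishes at $P$ but cannot be chosen as $u$ or $u'$. So $P$ is the vertex of a variable $x_j$, and $F$ contains a monomial $x_j^m\zeta$. For $\zeta=t$ this monomial must be $w^2t$.

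For $\zeta=z$, let $v$ detect $y$. On $S$ near $P$, the series $z$ is a unit times $F|_{x=z=0}$. By \eqref{detect}, every monomial of degree $d$ in $y,t,w$ has weight at least $a_2/a_1$, where $x_j,u,u'$ have weights $0,\alpha,\beta$. Take the rows of the Table with $a_1<a_2$ and $\rho_{a_2}\le\sigma$, and the indices $j\ne2$ with $a_j\mid d-a_2$. Apart from those of Example~\ref{ex4}, they are the following.
\[
\begin{array}{c|c|c|c}
\gimel&x_j&\text{monomials}&\text{least weight is at most}\\ \hline
27,33,48,68,80,85&y&y^kt&1\\
40,61&y&y^4w&1\\
38&t&t^2w&1\\
81&y&y^5t^2,\ w^2&1\\
33&w&wy^5,\ wt^2&10/7\\
40&t&t^2y^3,\ tw^2&6/5\\
55,81&t&t^2y^5,\ w^2&10/7\\
57&t&t^3y^3,\ w^2&6/5\\
85&t&ty^9,\ w^2&18/11
\end{array}
\]
We have used $\min\{p\alpha,p'\beta\}\le pp'/(p+p')$. Each bound is less than $a_2/a_1$. So $x_j^m\zeta$ is the monomial of Example~\ref{ex4} or~\ref{ex5}. In particular, $P$ is determined by $\gimel$ and $n$.

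It remains to determine $g$. Change the coordinate $\zeta$ so that $F=x_j^m\zeta+F'$, with $F'$ of degree less than $m$ in $x_j$. The pencil of the Example is then $\langle x^n,\zeta\rangle$. All terms of the series $\zeta(x,u,u')$ have weighted degree greater than $n$. We may write $g=\zeta+xh$, where $h$ does not contain $x^{n-1}$.

Suppose that $xh$ contains a monomial $x^i\mu$ with $x\nmid\mu$. Some $v$ detects $\mu$. If $\zeta=z$, then $\mu$ is a power of $y$, so $v$ detects $y$. In either case $v$ is centered at $P$. The monomial $x^i\mu$ cannot cancel in the series of $g$, since its degree is at most $n$. Hence $v(g)\le v(x^i\mu)<ne$, a contradiction. So $h=0$.
\end{proof}

\section{K3 surfaces and birational involutions.}

\begin{Kproposition}\label{K3}
A general member $T$ of each pencil in Examples~\ref{ex1}--\ref{ex5} is birational to a K3 surface.
\end{Kproposition}

\begin{proof}
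A pencil in $|A|$ is canonical, since its degree cannot be lowered. The other pencils are canonical because they contain $nS$. They have the form $\langle x^n,\zeta\rangle$ for a coordinate $\zeta$, so $T$ is irreducible. Thus $\kappa(T)\ge0$ by Lemma~\ref{NF}.

It now suffices to realize $T$ birationally in a well-formed weighted projective $3$-space, with degree at most the sum of the weights. Indeed, by adjunction such a surface with $\kappa\ge0$ has Du Val singularities and trivial canonical class, and it has $h^1(\mathcal O)=0$. In Example~\ref{ex1}, the surface $T$ is already of this kind.

Otherwise $T\setminus S\subset\C^3$ is defined by $F|_{x=1,\,\zeta=c}$. We give weights $(1,m_2,m_3)$ for the three remaining variables, in their usual order, such that this polynomial has degree at most $2+m_2+m_3$. We then take the closure in $\PP(1,1,m_2,m_3)$.

In Example~\ref{ex2}, use the weights $\lfloor a_i\epsilon\rfloor$ for $i=2,3,4$. The degree is at most $\lfloor d\epsilon\rfloor$. The choice $\epsilon=1/a_2$ works except in nine families, where we take
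\[
\begin{array}{c|cccccc}
\gimel&27,38&56&58,68&61&76,95&83\\ \hline
\epsilon&2/5&3/8&2/7&2/9&2/11&3/11
\end{array}
\]
In Example~\ref{ex3}, take $\zeta=y$, so that $z^{d/a_2}$ is absent from $F$. Use $(1,1,2)$, $(1,1,3)$, $(1,1,1)$ for $\gimel=18,22,28$ respectively. In Examples~\ref{ex4} and~\ref{ex5}, no proper multiple of $x_j^m$ occurs in the affine equation. Use $(1,1,3)$ for $\mathcal Q$, and the following weights in Example~\ref{ex4}.
\[
\begin{array}{c|l||c|l}
(1,1,1)&84&(1,2,4)&22,45,58,69,86\\
(1,1,3)&18,60,93&(1,4,6)&48,74,79,80,91,95\\
(1,2,2)&28,66,76&&
\end{array}
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{multiple} and~\ref{list} and K3-Proposition~\ref{K3}, the canonical Halphen pencils are exactly those of Examples~\ref{ex1}--\ref{ex5}. Let $\M\ne\mathcal Q$ be one of them, of degree $n$. Let $\tau_P$ be an involution of Theorem~\ref{CPR}, at a point of index $r$.

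Then $n<r$, so $v_P(\M)=n/r$ by \eqref{cong}. The pair $(U_P,\frac1n\M_{U_P})$ is therefore canonical, with $\M_{U_P}\sim-nK_{U_P}$. An isomorphism in codimension one preserves these two properties together. So $\tau_P(\M)$ is a canonical Halphen pencil of degree $n$. It is not $\mathcal Q$, by its degree.

Thus the set of pencils of Examples~\ref{ex1}--\ref{ex4} is stable under all $\tau_P$. By Theorem~\ref{CPR}, every Halphen pencil is obtained from a canonical one by these involutions. This proves everything except that the orbit of $\mathcal Q$ is infinite, which is Proposition~\ref{orbit} below.
\end{proof}

\section{Case $\gimel=76$, hypersurface of degree $30$ in $\PP(1,5,6,8,11)$.}

The points $P_t$ and $P_w$ have types $\frac18(1,5,3)$ and $\frac1{11}(1,5,6)$. They are the only points of $X$ with $x=y=z=0$.

\begin{proposition}\label{orbit}
The degrees of the pencils in the orbit of $\mathcal Q$ are unbounded.
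\end{proposition}

\begin{proof}
For a pencil $\M$ of degree $n$ and a point $P$ of index $r$, put $\delta_P=n/r-v_P(\M)$. Then $\M_{U_P}\sim-nK_{U_P}+\delta_PE$, where $E$ is the exceptional divisor. The involution $\tau_P$ fixes $K_{U_P}$ and moves $E$, so it sends $E$ to $-cK_{U_P}-E$ with $c>0$. Hence it replaces $(n,\delta_P)$ by $(n+c\delta_P,-\delta_P)$.

On the Kawamata blow up of both points, the surfaces $x=0$, $y=0$ and $z=0$ have no common point. A general curve $y=\lambda x^5$, $z=\mu x^6$ therefore has anticanonical degree zero there, and it meets both exceptional divisors. Intersecting it with $\M$, we see that if one of $\delta_{P_t},\delta_{P_w}$ is negative, then the other is positive.

The point $P_t$ is not a base point of $\mathcal Q$, so $\delta_{P_t}=1$. Applying $\tau_{P_t}$ and $\tau_{P_w}$ alternately raises the degree at every step.
\end{proof}

\begin{remark}\label{errors}
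The pencil $\mathcal Q$ can be checked directly. Put $f_8=t$. Its members are the double planes branched over $f_{19}^2-4cf_{30}=0$, where $x=1$ and $t=c$. This curve is a sextic in $y,z$, since $5i+6k\le19$ gives $i+k\le3$ and $5i+6k\le30$ gives $i+k\le6$. The valuation at $P_w$ with weights $\frac1{11}(3,4,7)$ on $x,y,z$ has $v(t)=24/11$, so it is crepant for $\mathcal Q$. In \cite{CP} it is attributed to $\langle x^6,z\rangle$, for which it is not crepant.

The three superfluous pencils of \cite{CP} have the form $\langle x^{a_2},z\rangle$. For $\gimel=55$, for instance, a member is $w^2=ct^3+b_5(y)t^2+b_8(y)t+b_{12}(y)$ with $b_i$ general of degree $i$. This elliptic surface has $27$ nodal fibers, too many for a K3 surface.
\end{remark}

\section{The Table.}

The table contains the $54$ families with $a_1>1$. The number $\sigma=\sum(r-1)$ is read off from the singularities listed in \cite{IF}. By Lemma~\ref{Nikulin}, we have $n\le2,3,4,6$ when $\sigma\le11,13,15,17$ respectively.

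\[
\begin{array}{c|l|c||c|l|c||c|l|c}
\gimel&a_1,\dots,a_4&\sigma&\gimel&a_1,\dots,a_4&\sigma&\gimel&a_1,\dots,a_4&\sigma\\ \hline
18&2,2,3,5&10&52&2,4,5,11&12&76&5,6,8,11&18\\
19&2,3,3,4&11&55&2,3,7,12&12&77&2,5,9,16&14\\
22&2,2,3,7&9&56&2,3,8,11&13&78&4,5,7,16&16\\
23&2,3,4,5&12&57&3,4,5,12&14&79&3,5,11,14&17\\
27&2,3,5,5&13&58&3,4,7,10&16&80&3,4,10,17&15\\
28&3,3,4,5&13&59&3,6,7,8&15&81&4,6,7,17&16\\
32&2,3,4,7&12&60&4,5,6,9&16&83&3,4,11,18&15\\
33&2,3,5,7&13&61&4,5,7,9&17&84&7,8,9,12&18\\
37&2,3,4,9&11&63&2,3,8,13&12&85&3,5,11,19&16\\
38&2,3,5,8&13&64&2,5,6,13&13&86&5,6,8,19&17\\
39&3,4,5,6&14&65&2,5,9,11&15&87&5,7,8,20&17\\
40&3,4,5,7&15&66&5,6,7,9&17&89&2,5,14,21&13\\
42&2,3,5,10&12&68&3,4,7,14&15&90&3,4,14,21&14\\
43&2,4,5,9&13&69&4,6,7,11&17&91&4,5,13,22&17\\
44&2,5,6,7&14&72&2,3,10,15&11&92&3,5,16,24&15\\
45&3,4,5,8&15&73&2,6,7,15&13&93&7,8,10,25&18\\
48&2,3,7,9&13&74&3,4,10,13&16&94&4,5,18,27&16\\
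49&3,5,6,7&15&75&4,5,6,15&15&95&5,6,22,33&17
\end{array}
\]

\end{document}
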